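# Logistic map ensembles at the transition to chaos: Phase memory, binary time and an equation of state for the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded error, the Shannon entropy of an ensemble of logistic map trajectories at the supercycles, at the band-splitting points and at their accumulation point. In the last two cases the result holds at every iteration time. The ensemble does not populate the attractor evenly. Each period doubling adds a universal amount $h$ to the entropy of the populations, and we prove that $0<h<\ln 2$. At the transition to chaos the entropy is a logarithmic drift plus a universal function of the binary digits of the time $t$. This function has Gaussian fluctuations of size $\sqrt{\ln t}$ and extremes of size $\ln t$, so that the entropy divided by $\ln t$ has no limit. This corrects a scaling law based on equal populations. We also obtain the critical amplitudes on both sides of the transition, the exponent of the susceptibility, and an explicit equation of state at finite resolution.

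> A single trajectory on a cycle of period $2^n$ spends the same time at each of its points. A cloud of trajectories observed at one instant is different, because each member keeps the phase with which it arrived. This phase is a sum of waiting times, one for each level of the period-doubling hierarchy, and each counted in a unit twice as long as the one before. One might expect so many random delays to make the phase uniform. We show that they do not. A fixed amount of information survives at every level, and it changes the leading singularity of the entropy at the onset of chaos.

## 1. Introduction

Diaz-Ruelas, Baldovin and Robledo [1] followed ensembles of trajectories of the logistic map $f_\mu(x)=1-\mu x^2$ along two sequences of parameters. These are the supercycles $S_n$ of period $2^n$ and the Misiurewicz points $M_n$ at which $2^n$ bands merge in pairs. Both sequences converge to the Feigenbaum point $\mu_\infty$. From numerical solutions and a scaling ansatz they concluded that the entropy resembles an equation of state near a continuous phase transition, with a divergent susceptibility. They did not determine the form of the singularity.

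The closest quantitative prediction is due to Grassberger [2], who built on the description of transients in [3]. Taking the intervals of each generation to have roughly equal weights, he obtained at $\mu_\infty$, in natural units,
$$\mathcal S(\rho_t)\simeq \text{const}-(\lambda-\ln2)\log_2 t,\qquad \lambda=\frac{\ln 2}{D_1}.\tag{1}$$
Here $\mathcal S(\rho_t)$ is the entropy at time $t$ and $D_1=0.517\ldots$ is the information dimension of the attractor. Equal weights are correct for stationary statistics, which gain $\ln2$ at each doubling [4]. For an evolving ensemble, however, the limiting weights depend on the initial density and circulate periodically [1, 5].

Here we find the asymptotic law of these weights and prove that
$$\mathcal S(\rho_t)=-(\lambda-h)\,m+\sum_{k=0}^{m-1}\Phi\!\left(\frac{t}{2^k}\right)+O(1),\qquad 0<h<\ln 2.\tag{2}$$
At $\mu_\infty$ one has $m=\lfloor\log_2t\rfloor$, and at $M_n$ one has $m=\min(n,\lfloor\log_2t\rfloor)$. The constant $h$ and the function $\Phi$ depend only on the renormalization fixed point. The function $\Phi$ has mean zero, but the sum in (2) reaches values of order $m$ with both signs. Thus (1) has the wrong typical slope, and no single slope can replace it.

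*Background recall.* The Frobenius–Perron operator of a map $F$ is $\mathcal L_Fu(y)=\sum_{F(x)=y}u(x)/|F'(x)|$, and $\rho_t=\mathcal L_{f_\mu}^t\rho_0$. We let $\rho_0$ be any probability density of bounded variation on $I=[-1,1]$, such as the uniform density used in [1]. We write $\mathcal S(\rho)=-\int\rho\ln\rho$ for the entropy of a density, and $H$ for the entropy of a discrete variable. The ring $\mathbb Z_2$ consists of the binary expansions $z=\sum_{k\ge0}z_k2^k$, added with carry. Its digit shift is $\tau z=(z-z_0)/2$, and under its uniform measure $dz$ the digits are independent and fair. Constants $C$, $\vartheta\in(0,1)$ and $O(1)$ may change from line to line. They may depend on $\rho_0$, but not on $\mu$, $n$ or $t$.

In Section 2 we decompose a trajectory into its passages through successive renormalization levels. In Section 3 we construct the universal distribution of the phase and show that it is not uniform. In Section 4 we construct $\Phi$ and study the sum in (2). In Section 5 we combine these results to obtain the entropy and its critical behavior. Section 6 is a summary.

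## 2. Renormalization of the map and of its trajectories

### 2.1 Results taken from the literature

The windows $W_n=[S_n,M_n]$, $n\ge1$, are nested and shrink to $\mu_\infty$. Let $-\beta$ be the negative fixed point of $f_\mu$, and put $F_0(x)=f_\mu(\beta x)/\beta$. This is an even unimodal map of $I$ with $F_0(\pm1)=-1$. We work in this coordinate, which changes entropies by $O(1)$.

For such a map $F$, with positive fixed point $p=p_F$, the renormalization is $RF(x)=-F^2(px)/p$. If $\mu\in W_n$, the maps $F_k=R^kF_0$ are defined for $k\le n$. One has $F_n(0)=0$ at $S_n$ and $F_n(0)=1$ at $M_n$.

Let $g$ be the Feigenbaum function, with $g(0)=1$ and $g(1)=-1/\alpha$, where $\alpha=2.5029\ldots$. Let $x_*$ be its fixed point in $(0,1)$ and put $\beta_*=\alpha x_*$. Then $G(x)=g(\beta_*x)/\beta_*$ satisfies $RG=G$ and $p_G=1/\alpha$.

We use three standard consequences of the complex bounds, the hyperbolicity of $G$, and the transversality of the quadratic family [6–8].

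**(R1)** The map $G$ and all the maps $F_k$, for $\mu\in W_n$ and $k\le n$, belong to one compact family of even real quadratic-like maps. Its members map $I$ into itself, satisfy $F(\pm1)=-1$ and $F(0)\ge0$, and have nonpositive Schwarzian derivative on $I$.

**(R2)** For $\mu\in W_n$ and $k\le n$, one has $\|F_k-G\|_{C^1(I)}\le\epsilon_k:=C(\vartheta^k+\vartheta^{n-k})$.

**(R3)** Both $\mu_\infty-S_n$ and $M_n-\mu_\infty$ are comparable to $\delta^{-n}$, where $\delta=4.669\ldots$.

We also need a coarse form of Lanford's rigorous enclosure of $g$ [9].

**(R4)** On $[0,1.05]$ the polynomial
$$\begin{aligned}1&-1.5276330x^2+0.1048152x^4+0.0267057x^6-0.0035274x^8\\&+0.0000816x^{10}+0.0000253x^{12}-0.0000026x^{14}\end{aligned}$$
and its derivative approximate $g$ and $g'$ to within $10^{-4}$.

Substitution gives the following values of $g$ and $\gamma=|g'|$, with errors below $2\cdot10^{-4}$.

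| $x$ | 0.549 | 0.6 | 0.75 | 1 | 1.05 |
|---|---|---|---|---|---|
| $g(x)$ | 0.5498 | 0.4648 | 0.1783 | −0.3995 | −0.5261 |
| $\gamma(x)$ | 1.6004 | 1.7309 | 2.0802 | 2.5029 | 2.5562 |

The Schwarzian condition enters in two ways. First, $|F'|^{-1/2}$ is convex on any interval without critical points, so the minimum of $|F'|$ on such an interval is attained at an endpoint. Second, the absolute derivative of every inverse branch of an iterate of $F$ is convex. Since $\gamma(1)<\gamma(1.05)$, the first property shows that $\gamma$ is increasing on $[0,1]$.

### 2.2 Landing maps

A quadratic-like map has exactly two fixed points, counted with multiplicity. In (R1) these are $-1$ and $p\ge0$. Hence $F(x)>x$ on $(-1,p)$ and, by compactness, $F'(-1)\ge\Lambda^2$ for a fixed $\Lambda>1$.

Now let $F=G$, or $F=F_k$ with $k<n$. Since $F'(p)^2=(RF)'(-1)$, we have $|F'|\ge\Lambda$ on $p\le|x|\le1$. By compactness, $1/C\le p\le\bar p$ for a fixed $\bar p<1$. Define the waiting time and the landing map by
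$$N_F(x)=\min\{i\ge0:|F^i(x)|\le p\},\qquad E_F(x)=-F^{N_F(x)}(x)/p .$$
Every branch of $E_F$ maps onto $I$. There is one inverse branch $y\mapsto-py$ with waiting time $0$. For each waiting time $N\ge1$ there are two, $y\mapsto\pm F_-^{-N}(-py)$, where $F_-$ is the restriction of $F$ to $[-1,0]$. Because the expansion is uniform, each inverse branch $\psi$ satisfies
$$e^{-C(1+N)}\le|\psi'|\le\bar p\,\Lambda^{-N},\qquad |(\ln|\psi'|)'|\le C.\tag{3}$$
The second bound also holds, with a larger $C$, for any composition $\psi_w$ along a word $w$ of branches.

Let $X_0$ have density $\rho_0$, and set
$$X_{k+1}=E_{F_k}(X_k),\qquad N_k=N_{F_k}(X_k),\qquad\Theta_k=\sum_{i<k}2^iN_i .$$
Thus $\Theta_k$ is the time at which the trajectory reaches level $k$. By (3), the density of $X_k$ is at most $C$, and $\mathbb P(N_k\ge i)\le C\vartheta^i$.

We will compare these branches with those of $G$. Suppose $\|F-G\|_{C^1}\le\epsilon$, so that $|p_F-p_G|\le\epsilon$. On $[-1,-\min(p_F,p_G)]$ one of the two maps has slope at least $\Lambda$. The distances between successive left preimages under $F$ and $G$ therefore obey $\eta_{i+1}\le(\eta_i+\epsilon)/\Lambda$. It follows that corresponding branches differ by at most $C\epsilon$, and that the logarithms of their derivatives differ by at most $C\epsilon(1+N)$. In a composition, position errors are contracted by $\bar p$ at each step. For a word $w$ at levels $a\le k<b$, with counterpart $\psi_w^*$ for $G$, we obtain
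$$\big|\ln|\psi_w'|-\ln|\psi_w^{*\prime}|\big|\le C\sum_{a\le k<b}\epsilon_k(1+N_k).\tag{4}$$

### 2.3 Bands

Two of the inverse branches are Feigenbaum's presentation functions [10],
$$P_0^F(y)=-py,\qquad P_1^F(y)=-F_-^{-1}(-py).$$
They satisfy $F\circ P_1^F=P_0^F$ and $F\circ P_0^F=P_1^F\circ RF$. For $j=\sum_{i<k}j_i2^i$ put
$$P_{k,j}=P^{F_0}_{j_0}\circ\cdots\circ P^{F_{k-1}}_{j_{k-1}},\qquad J_{k,j}=P_{k,j}(I).$$
The $2^k$ bands $J_{k,j}$ have disjoint interiors. By induction, $F_0\circ P_{k,j}=P_{k,j-1}$ for $j\ge1$, and $F_0\circ P_{k,0}=P_{k,2^k-1}\circ F_k$. The trajectory $x_t=F_0^t(X_0)$ is at $P_{k,0}(X_k)$ at time $\Theta_k$. Hence, for $t\ge\Theta_k$,
$$x_t=P_{k,j}\big(F_k^r(X_k)\big),\qquad j=(\Theta_k-t)\bmod2^k,\qquad r=\Big\lceil\frac{t-\Theta_k}{2^k}\Big\rceil.\tag{5}$$

Band widths are described by the usual potential of the thermodynamic formalism [10, 11]. For $z\in\mathbb Z_2$ let
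$$\xi(z)=\lim_{k\to\infty}P^G_{z_0}\circ\cdots\circ P^G_{z_k}(0),\qquad \varphi(z)=-\ln\alpha-z_0\ln|G'(\xi(z))| .$$
Thus $\varphi(z)=\ln|(P^G_{z_0})'(\xi(\tau z))|$, and $\varphi$ varies by at most $C\vartheta^r$ on each residue class modulo $2^r$. Put $\lambda=-\int\varphi\,dz>\ln 2$. This is the constant in (1), because the dimension $D_1$ is the entropy $\ln 2$ divided by the mean contraction rate. By (3) and (4),
$$\ln|P_{m,j}'(y)|=\sum_{k<m}\varphi(\tau^kz)+O(1)\qquad\text{if } z\equiv j \pmod{2^m}.\tag{6}$$

## 3. Evolution of ensembles towards a universal phase distribution

### 3.1 Universality of the waiting times

By (3), the Frobenius–Perron operator of each landing map sends densities with $K$-Lipschitz logarithm to densities with $(\bar pK+C)$-Lipschitz logarithm. For large $K$ this cone is mapped strictly inside itself. By Birkhoff's contraction theorem (see [12]), any product of $r$ such operators brings two densities of the cone within $C\vartheta^r$ of each other in $L^1$.

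In particular, $E_G$ has a mixing invariant density in the cone. Let $(X_k^*,N_k^*)_{k\in\mathbb Z}$ be the corresponding stationary process. By (3),
$$\text{the density of }X_k^*\text{ given }(N_i^*)_{i<k}\text{ lies between }1/C\text{ and }C.\tag{7}$$

**Lemma 1.** *For $\mu\in W_n$, the two processes can be coupled so that $\mathbb P(N_k\ne N_k^*)\le C\vartheta^{\min(k,n-k)}$ for $0\le k<n$.*

*Proof.* We first show that the laws of $(N_k)_{a\le k<b}$ and $(N_k^*)_{a\le k<b}$ are within $C(\vartheta^a+\vartheta^{n-b})$ in total variation.

Let $a'=\lfloor a/2\rfloor$. Replace $\rho_0$ by its average on each interval $\psi_w(I)$, where $w$ has length $a'$. Since $\rho_0$ has bounded variation, this costs $C\bar p^{\,a'}$ in $L^1$. It also puts the density of $X_{a'}$ in the cone. At a further cost $C\vartheta^{a-a'}$, we may therefore take both $X_{a'}$ and $X_{a'}^*$ to be uniform.

A word at levels $a'\le k<b$ then has probabilities $q(w)=|\psi_w(I)|/2$ and $q^*(w)=|\psi_w^*(I)|/2$. By (4), their total variation distance is at most
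$$\sum_wq(w)\Big|\ln\frac{q(w)}{q^*(w)}\Big|\le C\sum_{a'\le k<b}\epsilon_k ,$$
which proves the claim.

Let $\eta_i\le C\vartheta^i$ be the distance for the window $[i,n-i)$. Couple the innermost window optimally. Then enlarge the window one step at a time, coupling the conditional laws optimally as long as the processes agree. The first disagreement occurs at window $i$ with probability at most $\eta_i+\eta_{i+1}$. Summing over $i\ge\min(k,n-1-k)$ proves the lemma. ∎

### 3.2 The phase and its entropy

The stationary counterpart of the rescaled arrival time $\Theta_k/2^k$ is $T_k=\sum_{i<k}2^{i-k}N_i^*$. It has finite mean and satisfies $T_{k+1}=(T_k+N_k^*)/2$. Write $T_k=c_k+U_k$, with $c_k$ an integer and $0\le U_k<1$. We define the *universal phase* by
$$Z=c_0+\sum_{k\ge0}2^kN_k^*\in\mathbb Z_2 .$$
The $c_k$ are the carries in this sum, and its digits $Z_k$ are given by
$$c_k+N_k^*=Z_k+2c_{k+1},\qquad U_{k+1}=(U_k+Z_k)/2 .\tag{8}$$
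In particular,
$$2^kU_k=U_0+(Z\bmod 2^k).\tag{9}$$

The digits form a stationary ergodic process. **We define $h$ to be its entropy rate.** By (7), each parity of $N_k^*$ has conditional probability at least $1/C$ given the past. Hence
$$\text{any prescribed block of }r\text{ digits of }Z\text{ has probability at most }\vartheta^r,\tag{10}$$
and so $h>0$.

**Lemma 2.** *For $\mu\in W_n$, one has $H(\Theta_n\bmod2^n)=hn+O(1)$.*

*Proof.* Let $H_n=H(Z\bmod2^n)$. The digits before position $n$ are functions of $(N_i^*)_{i<n}$. The remaining digits are functions of $c_n$ and $(N_i^*)_{i\ge n}$. By (7), the mutual information of the two groups is at most $C+H(c_n)$, which is bounded. Thus $H_{n+n'}=H_n+H_{n'}+O(1)$, and $H_n=hn+O(1)$.

In the coupling of Lemma 1, $(\Theta_n-Z)\bmod2^n$ is a function of $c_0$ and of the differences $N_k-N_k^*$. By Cauchy–Schwarz, $\mathbb E|N_k-N_k^*|\le C\vartheta^{\min(k,n-k)}$. An integer variable $Y$ satisfies $H(Y)\le C(\mathbb E|Y|)^{1/2}$, by comparison with a two-sided geometric law. Summing over $k$ gives
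$$H\big((\Theta_n-Z)\bmod2^n\big)\le C,\tag{11}$$
and the lemma follows. ∎

### 3.3 The phase is not uniform

Many sequences of waiting times produce the same phase. Whether $h=\ln2$ is therefore a question about overlapping sums, analogous to the one Garsia studied for Bernoulli convolutions [13]. We settle it by showing that long runs of zeros are too rare.

**Proposition 3.** *One has $\mathbb P(Z\equiv0\bmod2^r)\le C\,(0.4993)^r$. Consequently $h<\ln2$, and $U_0$ is not uniformly distributed.*

*Proof. Step 1: slopes.* We use the coordinate of $g$, in which the interval is $[-\beta_*,\beta_*]$ and the landing interval is $[-x_*,x_*]$. The table gives $p=1/\alpha<0.4$ and $0.549<x_*<0.55$. Hence $\gamma(x_*)>1.6$ and $\gamma(\beta_*)=\gamma(x_*)^2>2.56$. It follows that $\gamma\ge2.5$ on $[1,\beta_*]$ and $\gamma\ge2.55$ on $[1.05,\beta_*]$.

Define $x_1>0$ by $g(x_1)=-x_*$. The waiting time is at most one exactly on $|x|\le x_1$. We have $g(1.05)>-x_*$ and $g(1.07)\le g(1)-2.5\cdot0.07<-x_*$. Thus $1.05<x_1<1.07$, and $px_1<0.43$.

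With $g^{-1}$ the positive inverse branch, put
$$\kappa(s)=\frac1{\gamma(g^{-1}(s))}+\frac1{\gamma(g^{-1}(-s))},\qquad|s|\le x_* .$$
This function is even and convex, so it is nondecreasing in $|s|$. Since $0.6<g^{-1}(0.43)<1<g^{-1}(-0.43)$,
$$\kappa(0.43)\le\frac1{1.7}+\frac1{2.5}<1,\qquad\kappa(x_*)\le\frac1{1.6}+\frac1{2.55}<1.02 .\tag{12}$$

*Step 2: a product bound.* Prescribe waiting times $n_0,\dots,n_{r-1}$. We follow the density of $|X_k^*|$ restricted to the event that the first $k$ of them occur. Suppose this density is at most $K$ on the set where the waiting time is $n_k$. At the next step its value at $y$ is at most
$$Kp\quad\text{if }n_k=0,\qquad\quad Kp\,\kappa(py)\,2.55^{\,1-n_k}\quad\text{if }n_k\ge1 .$$
Indeed, the last iteration before landing contributes $\kappa(py)$, and all earlier ones take place in $|x|\ge x_1$.

By (12), $\kappa(py)<1$ if the waiting time of $y$ is $0$ or $1$, and $\kappa(py)<1.02$ in any case. We charge the factor $1.02$ to the following step, where it is needed only if $n_{k+1}\ge2$. Since $1.02/2.55=0.4$, (7) gives
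$$\mathbb P\big(N_k^*=n_k\text{ for }0\le k<r\ \big|\ (N_i^*)_{i<0}\big)\le C\prod_{k<r}w_{n_k},$$
where $w_0=0.4$ and $w_N=0.4^N$ for $N\ge1$.

*Step 3: carries.* By (8), $Z\equiv0\bmod 2^r$ means that $N_k^*=2c_{k+1}-c_k$ for all $k<r$. Define $Q_{cc'}=w_{2c'-c}$ for $c,c'\ge0$, with $w_N=0$ for $N<0$. Then
$$\mathbb P(Z\equiv0\bmod2^r)\le C\,\mathbb E\,(Q^r\mathbf 1)_{c_0}.$$
Take the vector $v\ge\mathbf 1$ given by
$$(v_0,v_1,v_2,v_3)=(3,\ 1,\ 1.3,\ 1.25),\qquad v_c=0.4c\quad(c\ge4).$$
With $s_c=\sum_{i\ge0}0.16^iv_{c+i}$, we have
$$(Qv)_{2d-1}=0.4s_d,\qquad(Qv)_{2d}=0.4v_d+0.16s_{d+1}.$$
Summing the series gives $s_c\le0.5c$ for $c\ge4$. Then $s_3\le1.57$, $s_2\le1.5512$ and $s_1\le1.2482$. This yields the following bounds.

| $c$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|---|---|---|
| $v_c$ | 3 | 1 | 1.3 | 1.25 | 1.6 | 2 | 2.4 | $0.4c$ |
| $(Qv)_c\le$ | 1.4 | 0.4993 | 0.6482 | 0.6205 | 0.7712 | 0.628 | 0.82 | $0.15c$ |

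Thus $Qv\le0.4993\,v$. Since $\mathbb E\,v_{c_0}<\infty$, the stated bound follows.

A stationary binary process with entropy rate $\ln2$ gives every block of length $r$ probability $2^{-r}$. By (9), the same would hold if $U_0$ were uniform. Both possibilities are excluded. ∎

## 4. Band widths and the binary digits of time

### 4.1 A universal function of time

Unequal populations circulate among bands of unequal widths, so the mean logarithmic width seen by the ensemble depends on time. To describe it we define
$$\Phi(s)=\lambda+\mathbb E\,\varphi\big(Z+\lfloor U_0-s\rfloor\big),\qquad\Xi_m(t)=\sum_{k<m}\Phi(t/2^k).$$
By (9), $\tau^k(Z-t)=\tau^kZ+\lfloor U_k-t/2^k\rfloor$ for every integer $t$. The pairs $(U_k,\tau^kZ)$ all have the same law, and therefore
$$\mathbb E\,\varphi(\tau^k(Z-t))=\Phi(t/2^k)-\lambda.\tag{13}$$

**Lemma 4.** *For $\mu\in W_m$ and every integer $t$,*
$$\mathbb E\sum_{k<m}\varphi\big(\tau^k(\Theta_m-t)\big)=-\lambda m+\Xi_m(t)+O(1).$$

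*Proof.* Use the coupling of Lemma 1 with $n=m$. Fix $k$ and let $r=\lfloor\min(k,m-k)/4\rfloor$. Outside an event of probability $C\vartheta^r$, we have $N_i=N_i^*$ for $k-2r\le i<k+r$. In that case
$$\Theta_m-Z\equiv\Delta\pmod{2^{k+r}},\qquad\Delta=-c_0+\sum_{i<k-2r}2^i(N_i-N_i^*).$$
By Markov's inequality, $|\Delta|\le2^{k-r}$ outside an event of probability $C2^{-r}$.

Adding such a $\Delta$ to $Z-t$ can change a digit at position $k$ or higher only if the digits of $Z-t$ at positions $k-r,\dots,k-1$ are all equal. This restricts the same block of $Z$ to at most four values. By (10) it has probability at most $4\vartheta^r$.

Thus $\tau^k(\Theta_m-t)\equiv\tau^k(Z-t)\pmod{2^r}$ with probability at least $1-C\vartheta^r$. The $k$th expectation therefore differs from (13) by at most $C\vartheta^r$, and the sum of these errors is bounded. ∎

### 4.2 Fluctuations

Writing $s=u+z$, we extend $\Phi$ to $[0,1)\times\mathbb Z_2$ by
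$$\Phi(u,z)=\lambda+\mathbb E\,\varphi(Z-z+\lfloor U_0-u\rfloor).$$
Halving $s$ becomes the map $A(u,z)=((u+z_0)/2,\tau z)$. With the measure $du\,dz$, this is the two-sided Bernoulli shift on the binary digits of $u$ and $z$. Integration in $z$ shows that $\Phi$ has mean zero.

By (9) and (10), $U_0$ falls in a given interval of length $2^{-r}$ with probability at most $2\vartheta^r$. Together with the regularity of $\varphi$, this gives
$$|\Phi(u,z)-\Phi(u',z')|\le C\vartheta^r\quad\text{if }|u-u'|\le2^{-r}\text{ and }z\equiv z'\ (\mathrm{mod}\ 2^r).\tag{14}$$

**Proposition 5.** *There are universal constants $\sigma,d_+,d_->0$ with the following properties. Let $t$ be uniform on any $2^m$ consecutive integers. Then $\mathbb E\,\Xi_m(t)=O(1)$, and $\Xi_m(t)/\sqrt m$ converges in law to a centered Gaussian of variance $\sigma^2$. Moreover,*
$$\max_t\Xi_m(t)=d_+m+O(1),\qquad\min_t\Xi_m(t)=-d_-m+O(1).$$

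*Proof. Step 1: the limit theorem.* By (14),
$$\Xi_m(t)=\sum_{k<m}\Phi(A^k(u,z))+O(1)\qquad\text{whenever }z\equiv t\pmod{2^m}.$$
This gives the mean. The central limit theorem for Hölder functions of a Bernoulli shift [14] gives a Gaussian limit, with $\sigma^2=\lim m^{-1}\|\sum_{k<m}\Phi\circ A^k\|_2^2$. We must show that $\sigma\ne0$.

*Step 2: a Fourier bound.* As in Kac's treatment of sums $\sum f(2^kx)$ [15], we add Fourier coefficients along a dyadic progression. For dyadic rationals $\nu$, the functions $e_\nu(u,z)=e^{2\pi i\nu(u+z)}$ are well defined and orthonormal, and $e_\nu\circ A=e_{\nu/2}$.

By (8), the law of $(U_0,Z)$ is invariant under $A$. Hence, for an integer $a$, the number $\omega_a=\mathbb E\,e_{a/2^j}(U_0,Z)=\mathbb E\,e^{2\pi iaU_0}$ does not depend on $j\in\mathbb Z$. Since $U_0$ is not uniform, we can fix an odd $a$ with $\omega_a\ne0$.

The function $\Phi-\lambda$ is a convolution, so
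$$\int\Phi\,e_{a/2^j}\,du\,dz=\frac{\omega_a}{2\pi ia}\,\Gamma_j,\qquad\Gamma_j=2^j\big(1-e^{-2\pi ia/2^j}\big)\int\varphi(z)e^{-2\pi iaz/2^j}dz .$$
Here $\Gamma_j=0$ for $j\le0$, and Step 3 shows that $\sum|\Gamma_j|<\infty$. Apply Cauchy–Schwarz to $\sum_{k<m}\Phi\circ A^k$ and $\sum_{k<m}e_a\circ A^k$, the second of which has norm $\sqrt m$. Dividing by $m$ and letting $m\to\infty$, we obtain
$$\sigma\ge\frac{|\omega_a|}{2\pi|a|}\,\Big|\sum_{j\ge1}\Gamma_j\Big|.\tag{15}$$

*Step 3: the first term dominates, for every odd $a$.* We return to the coordinate of $g$. The presentation functions preserve $[-1/\alpha,1]$, which has length less than $1.4$. Since $\alpha^{-2}<g(0.75)$, the second one maps this interval into $[0.75,1]$, where $2.08\le\gamma\le2.504$. Their slopes are therefore at most $0.4$ and $0.2$ in absolute value. It also follows that
$$\Gamma_1=4\int(-1)^z\varphi(z)\,dz\ge2\ln2.08>1.46 .$$

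Let $\Omega_l$ be the sum of the oscillations of $\varphi$ over the residue classes modulo $2^l$, for $l\ge1$. Only the odd classes contribute. Their images lie in disjoint subintervals of $[0.75,1]$ of total length at most $0.28\cdot0.6^{l-1}$.

On $[0.75,1]$ the function $\ln\gamma$ is increasing, with total increase below $0.19$. Convexity of $\gamma^{-1/2}$ bounds its slope there:
$$(\ln\gamma)'\le2\gamma(1)^{1/2}\,\frac{\gamma(0.6)^{-1/2}-\gamma(0.75)^{-1/2}}{0.15}<1.5 .$$
Thus $\Omega_l\le\min(0.19,\ 0.42\cdot0.6^{l-1})$.

For $j\ge2$, translation by $2^{j-1}$ reverses the sign of $e^{-2\pi iaz/2^j}$ and preserves each class modulo $2^{j-1}$. Hence $|\Gamma_j|\le|1-e^{-2\pi ia/2^j}|\,\Omega_{j-1}$, and
$$\sum_{j\ge2}|\Gamma_j|\le(\sqrt2+2)\,0.19+2\cdot0.42\sum_{l\ge3}0.6^{l-1}<1.41 .$$
By (15), $\sigma>0$.

*Step 4: extremes.* For $0\le t<2^m$ and any integer $t'$, (14) gives
$$\Xi_{m+m'}(t+2^mt')=\Xi_m(t)+\Xi_{m'}(t')+O(1).$$
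The maxima are therefore additive up to a bounded error, and so they equal $d_+m+O(1)$ for some $d_+$. They tend to $+\infty$ because $\sigma>0$. Hence $d_+>0$. The minima are treated in the same way. ∎

## 5. Entropy and critical behavior

### 5.1 Entropy of the Frobenius–Perron densities

It remains to control the distribution inside each band.

**Lemma 6.** *Let $F$ belong to the family in (R1), and let $u_r=\mathcal L_F^r1$. Then $\|u_r\|_{L^{5/4}}\le C$ for $r\le2$. If $F(0)=1$, then $u_r(y)\le C(1-y^2)^{-1/2}$ for all $r$.*

*Proof.* Since $|F'(x)|\ge|x|/C$, every measurable set $D$ satisfies $|F^{-1}D|\le C|D|^{1/2}$. For $r\le2$ this gives $\int_Du_r\le C|D|^{1/4}$. Hence $|\{u_r>s\}|\le Cs^{-4/3}$, which proves the first claim.

If $F(0)=1$, all inverse branches are defined on $(-1,1)$, so $u_r$ is convex. Its integral is $2$, and therefore $u_r(y)\le1/(1-|y|)$. The functions $\tilde u_r(y)=u_r(y)\sqrt{1-y^2}$ obey
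$$\tilde u_{r+1}(F(x))=\zeta(x)\big(\tilde u_r(x)+\tilde u_r(-x)\big),\qquad \zeta(x)=\frac1{|F'(x)|}\sqrt{\frac{1-F(x)^2}{1-x^2}},$$
for $0<x<1$. The weight $\zeta$ is bounded and tends to $|F'(1)|^{-1/2}\le1/\Lambda$ as $x\to1$, uniformly in $F$. Fix $x_0<1$ with $F(x_0)<0$ and $\zeta\le\vartheta$ on $[x_0,1)$.

The points $x\le x_0$ give $\tilde u_r\le C$ on $[F(x_0),1)$ for all $r$, and this interval contains $[0,1)$. The points $x>x_0$ then give $\sup\tilde u_{r+1}\le C+\vartheta\sup\tilde u_r$. So these suprema are bounded. ∎

We say that $F_n$ has a *limiting density* $\varrho$ if $\mathcal L_{F_n}^ru\to\varrho$ in $L^1$ for every probability density $u$. At $M_n$ this holds by the exactness of full unimodal maps with negative Schwarzian derivative and a repelling boundary fixed point [16].

**Theorem 7.** *Let $\rho_0$ have bounded variation, and let $h\in(0,\ln2)$, $\lambda$ and $\Xi_m$ be as above.*

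*(a) At $\mu=S_n$, the distribution at time $t+2^nr$ converges weakly, as $r\to\infty$, to a combination of delta functions on the cycle. Their weights have entropy $hn+O(1)$. As $n\to\infty$, all but a vanishing part of the mass is carried by $e^{hn+o(n)}$ of the $2^n$ points.*

*(b) Let $t\ge2$ and $m=\min(n,\lfloor\log_2t\rfloor)$. Suppose that $\mu=M_n$, or that $\mu\in W_n$ and $t<2^{n+1}$. Then*
$$\mathcal S(\rho_t)=-(\lambda-h)m+\Xi_m(t)+O(1).$$
*In particular, this holds at $\mu_\infty$ for all $t\ge2$, with $m=\lfloor\log_2t\rfloor$.*

*(c) Let $\mu\in W_n$ be any parameter for which $F_n$ has a limiting density $\varrho$ of finite entropy. Then $\rho_{t+2^nr}$ converges in $L^1$ to a density $\rho^{(t)}$. These densities and their time average $\bar\rho$ satisfy*
$$\mathcal S(\rho^{(t)})=\mathcal S(\varrho)-(\lambda-h)n+\Xi_n(t)+O(1),$$
$$\mathcal S(\bar\rho)=\mathcal S(\varrho)-(\lambda-\ln2)n+O(1).$$
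*At $M_n$ one has $\mathcal S(\varrho)=O(1)$.*

*Proof of (a).* Here $F_n^r(x)\to0$ for all $x\in(-1,1)$. By (5), the limit is the law of $P_{n,j}(0)$ with $j=(\Theta_n-t)\bmod2^n$. Lemma 2 gives its entropy.

By the Shannon–McMillan theorem, $Z\bmod2^n$ lies with probability tending to one in a set of $e^{hn+o(n)}$ residues. By (11) and Markov's inequality, $(\Theta_n-Z)\bmod2^n$ lies with probability tending to one in a set of at most $e^{\sqrt n}$ residues. Adding the two sets proves the last claim.

*Proof of (c).* Condition on $\Theta_n$ in (5) and let $r\to\infty$. The limit is the law of $P_{n,j}(Y)$, where $Y$ has density $\varrho$ and is independent of $j=(\Theta_n-t)\bmod2^n$. The bands have disjoint interiors, so this law has entropy
$$H(j)+\mathcal S(\varrho)+\mathbb E\ln|P_{n,j}'(Y)|.$$
Now apply Lemma 2, (6) and Lemma 4. For $\bar\rho$ the same formula holds with $j$ uniform. At $M_n$, Lemma 6 gives $\varrho\le C(1-y^2)^{-1/2}$, so $\mathcal S(\varrho)$ is bounded.

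*Proof of (b).* At a finite time, trajectories have reached different levels. Let $L=\max\{k\le m:\Theta_k\le t\}$. Since $t\ge2^m$, Markov's inequality gives
$$\mathbb P(L\le k)=\mathbb P(\Theta_{k+1}>t)\le C2^{k-m}\qquad(k<m).$$
Thus $\mathbb E(m-L)$ and $H(L)$ are bounded. By Cauchy–Schwarz, so is $\mathbb E[N_L1_{L<m}]$.

By (5), $x_t=P_{L,j}(Y)$, where $Y=F_L^r(X_L)$ and $j=(\Theta_m-t)\bmod2^L$. With $B=(L,j)$ we have
$$\mathcal S(\rho_t)=H(B)-H(B\mid x_t)+\mathbb E\ln|P'_{L,j}(Y)|+\mathcal S(Y\mid B).\tag{16}$$
We estimate the four terms in turn.

The variable $B$ is determined by $L$ and $\Theta_m\bmod2^m$. Conversely, $B$ leaves at most $2^{m-L}$ values for $\Theta_m\bmod2^m$. Lemma 2 therefore gives $H(B)=hm+O(1)$. Bands of one level have disjoint interiors, so $H(B\mid x_t)\le H(L)=O(1)$. By (6), Lemma 4 and the bound on $\mathbb E(m-L)$, the third term is $-\lambda m+\Xi_m(t)+O(1)$.

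The last term is at most $\ln2$. To bound it below, let $V$ be the word formed by the first $L'=\min(L+1,m)$ branches. This word determines $B$ and $r$, so $\mathcal S(Y\mid B)\ge\mathcal S(Y\mid V)$. Since $L'$ is a stopping time, the event $V=w$ is the event $X_0\in\psi_w(I)$. By (3), the conditional density of $X_{L'}$ is at most
$$K_w=C|\psi_w(I)|/\mathbb P(V=w),$$
where we choose $C$ large enough that $K_w\ge1$. The intervals $\psi_w(I)$ have disjoint interiors, so $\mathbb E\ln K_V\le\ln\mathbb EK_V\le C$. There are two cases.

- If $L<m$, then $r\le N_L$. So $Y$ is a monotone function of $X_{L+1}$ with slope at least $e^{-C(1+N_L)}$ in absolute value. Its conditional entropy is at least $-\ln K_w-C(1+N_L)$.
- If $L=m$, the conditional density of $Y$ is at most $K_w\mathcal L_{F_m}^r1$. Our hypotheses ensure that $r\le2$ or $F_m(0)=1$. Jensen's inequality gives $\mathcal S(u)\ge-5\ln\|u\|_{L^{5/4}}$ for any density $u$. By Lemma 6, the conditional entropy is at least $-5\ln K_w-C$.

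Averaging gives $\mathcal S(Y\mid V)\ge-C$. Inserting the four estimates into (16) completes the proof. ∎

### 5.2 The critical point

At $\mu_\infty$, take $t$ uniform in $[2^m,2^{m+1})$. Theorem 7(b) and Proposition 5 give
$$\mathbb E\,\mathcal S(\rho_t)=-(\lambda-h)m+O(1),\qquad\frac{\mathcal S(\rho_t)+(\lambda-h)m}{\sigma\sqrt m}\ \Longrightarrow\ \mathcal N(0,1).$$
Since $h<\ln2$, the typical decrease is strictly faster than in (1). Moreover,
$$\limsup_{t\to\infty}\frac{\mathcal S(\rho_t)}{\log_2t}=h-\lambda+d_+,\qquad\liminf_{t\to\infty}\frac{\mathcal S(\rho_t)}{\log_2t}=h-\lambda-d_- ,$$
and these two numbers are different.

Away from $\mu_\infty$, put $\Delta\mu=\mu-\mu_\infty$. By (R3), $n=-\ln|\Delta\mu|/\ln\delta+O(1)$ along both cascades. Each limiting entropy below therefore equals $a\ln|\Delta\mu|+O(1)$, with a universal amplitude $a$.

| Entropy | Amplitude $a$ |
|---|---|
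| Weights of the ensemble at $S_n$ | $-h/\ln\delta$ |
| $\mathcal S(\rho^{(t)})$ at $M_n$, averaged over one cycle of $t$ | $(\lambda-h)/\ln\delta$ |
| Largest value of $\mathcal S(\rho^{(t)})$ at $M_n$ | $(\lambda-h-d_+)/\ln\delta$ |
| Smallest value of $\mathcal S(\rho^{(t)})$ at $M_n$ | $(\lambda-h+d_-)/\ln\delta$ |
| $\mathcal S(\bar\rho)$ at $M_n$ | $(\lambda-\ln2)/\ln\delta$ |

None of these amplitudes vanishes. For the third, note that $\varphi\le-\ln\alpha$ implies $\lambda-d_+\ge\ln\alpha>h$.

We define the susceptibility as the absolute difference quotient of the entropy between the $n$th and $(n+r)$th points of a cascade, for a fixed and sufficiently large $r$. In each case it is bounded above and below by constant multiples of $|\Delta\mu|^{-1}$. Its critical exponent is therefore exactly one.

### 5.3 The equation of state at finite resolution

The entropy is discrete on one side of the transition and differential on the other. To place both on one curve, let $H_\varepsilon(t)$ be the entropy of the limiting distribution at phase $t$ on a grid of mesh $\varepsilon$.

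**Theorem 8.** *Let $\ell=\ln(1/\varepsilon)\ge\lambda$, $y=\min(1,\lambda n/\ell)$ and $d_*=h/\lambda<D_1$. Then*
$$\frac{H_\varepsilon(t)}{\ell}=\begin{cases}d_*\,y&\text{at }S_n,\\[2pt]1-(1-d_*)\,y&\text{at }M_n,\end{cases}$$
*up to an error whose mean absolute value over $0\le t<2^n$ is $O(\ell^{-1/2})$, uniformly in $n$. For the time-averaged distribution the same formulas hold with $D_1$ in place of $d_*$.*

*Proof.* Let $k=\min(n,\lfloor\ell/\lambda\rfloor)$. Let $j$ be the band of level $k$ and $i$ the grid cell containing the random point. Put $\Delta=\ln|J_{k,j}|+\lambda k$. When $t$ is also uniform, $j$ is uniform. So by (6) and the variance estimate for Hölder functions [14], the average of $\mathbb E|\Delta|$ over $t$ is $O(\sqrt k)$.

We have $H(i)=H(j)+H(i\mid j)-H(j\mid i)$, and $H(j)=hk+O(1)$ by Lemma 2. The numbers $\min(1,|J_{k,j}|/\varepsilon)$, summed over the bands that meet one cell, total at most $3$. Gibbs' inequality and $\lambda k\le\ell$ then give $H(j\mid i)\le\ln3+\mathbb E|\Delta|$. Counting the cells that meet one band gives
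$$0\le H(i\mid j)\le\ell-\lambda k+\mathbb E|\Delta|+\ln3 .$$

If $k<n$, then $y=1$ and $\ell-\lambda k<\lambda$, which proves the claim. If $k=n$ and $\mu=S_n$, then $H(i\mid j)=0$. If $k=n$ and $\mu=M_n$, a grid entropy is at least the differential entropy plus $\ell$. The description of the limit in the proof of Theorem 7(c) then gives the matching bound $H(i\mid j)\ge\ell-\lambda n-\mathbb E|\Delta|-C$.

For the time average, $j$ is uniform and $H(j)=k\ln2$. The rest of the argument is unchanged. ∎

As $\mu$ crosses the transition, this limiting curve rises continuously from $0$ through $d_*$ to $1$. Its critical value is a maximum along the periodic branch and a minimum along the chaotic branch. This gives a precise form to the extremal property proposed in [1].

## 6. Summary and discussion

Up to a bounded error, the entropy of an ensemble near the transition to chaos has three parts. Each renormalization level contributes $-\lambda$ through the contraction of the bands, $h$ through the choice of a band, and $\Phi(t/2^k)$ through the correlation between populations and widths. Equal populations would give $h=\ln2$ and $\Phi=0$, which is the law (1). Propositions 3 and 5 show that neither equality holds. The coefficient in (1) belongs instead to the time-averaged density, as Theorem 7(c) shows.

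The quantities $h$, $\Phi$, $\sigma$ and $d_\pm$ are built from the fixed point alone. The proofs use the logistic family only through (R1)–(R3), so they apply to any family with these properties. The only computer-assisted input is the published enclosure (R4), and the inequalities derived from it can be checked by hand.

We have not computed $h$, $\sigma$ or $d_\pm$. Our bounds show that the departures from (1) are nonzero and grow without bound. Their coefficients may nevertheless be small, which would be consistent with the approximate numerical agreement reported in [2].
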